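# Two-term asymptotics of the bond and site percolation thresholds on chimera lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the first two terms of the percolation thresholds of the chimera lattice, the nonplanar array of $K_{n,n}$ cells used in quantum annealers, as $n\to\infty$. We prove that the bond threshold is $\lambda/n+\lambda_1/n^2+o(n^{-2})$, with $\lambda\approx1.6222$, and that the site threshold is $\sqrt{\ln2/n}-\rho\ln2/(4n)+o(n^{-1})$. The second coefficients are expressed through two constants of critical percolation on the square lattice. Duality gives $-0.57<\lambda_1<-0.31$ and $2/5\le\rho\le3/4$. These results establish the exponents suggested by Monte Carlo fits and show that the fitted form misses the leading correction for sites. The proof rests on a linear-response criterion for weak, possibly nonplanar perturbations of the critical square lattice.

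## I. Introduction

Percolation describes how a network loses long-range connectivity when its sites or bonds fail at random [1]. If each element survives with probability $p$, an infinite cluster exists above a threshold $p_c$ and not below it. This threshold is known exactly only in special cases, such as $p_c=1/2$ for bonds on the square lattice [2]. For graphs of growing degree one can seek an asymptotic expansion instead. Such expansions are known for hypercubic lattices of high dimension [3,4], where the limiting model is a branching process.

Chimera lattices are of interest because the case $n=4$ has served as the hardware graph of D-Wave annealers. Their site and bond thresholds measure the tolerance to qubit and coupler failures. Melchert, Katzgraber and Novotny [5] estimated both thresholds for $2\le n\le8$, extending a site estimate for $n=4$ [6]. They fitted the data to $a(n-\Delta n)^{-b}$ and found $b\approx1$ for bonds and $b\approx0.5$ for sites. Later percolation studies of annealer graphs, such as Ref. [7], are numerical and concern fixed architectures. We know of no earlier derivation of the dependence on $n$.

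Here we derive this dependence rigorously, to second order. Define

$$
-\theta\ln(1-\theta)=\ln2,\qquad \lambda=\frac{\ln2}{\theta^2},\qquad \mu=\lambda(1-\theta),\qquad h=\frac{\mu^2(3-\mu^2)}{(1-\mu^2)^2},
$$

so that $\theta\approx0.65368$, $\lambda\approx1.62218$ and $\mu\approx0.56180$. Let $\rho$ and $\tau$ be the square-lattice constants of Sec. III B. They measure the effect at criticality of a covariance between collinear edges and of an extra bond of length two.

**Theorem.** *As $n\to\infty$,*

$$
p_c^{\rm bond}=\frac{\lambda}{n}+\frac{\lambda_1}{n^2}+o(n^{-2}),\qquad
p_c^{\rm site}=\sqrt{\frac{\ln2}{n}}-\frac{\rho\ln2}{4n}+o(n^{-1}),\tag{1}
$$

*where*

$$
\lambda_1=\lambda\frac{1-\mu}{1+\mu}\left[\frac{h-\lambda\mu}{1-\mu}-\frac{\ln2}{2}+\mu\theta h-\frac{\mu\theta(1+h)}2\rho-\frac{\mu(2\tau+3\mu)}{1-\mu^2}\right].\tag{2}
$$

*Moreover, $2/5\le\rho\le3/4$ and $9/10\le\tau\le9/8$.*

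Numerically, $\lambda_1\approx0.4472-0.2347\rho-0.7472\tau$, which lies between $-0.57$ and $-0.31$.

The leading terms say that the large clusters of two neighboring cells are joined with probability $1/2$. At the next order, correlations and crossing connections perturb a critical planar model. We control them by a differential inequality in the manner of Aizenman and Grimmett [8], with asymptotically exact constants. These constants come from the local law around a pivotal edge, constructed by Damron and Sapozhnikov [9]. We need a uniqueness statement for this law that allows nonplanar boundary conditions. Its proof borrows the coupling idea of Refs. [9,10].

Section II describes the lattice and a class of models used to analyze it. Section III develops the response criterion, and Sec. IV applies it to bond and site percolation. Section V summarizes the results.

## II. The chimera topology

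Each cell $x\in\mathbb Z^2$ contains $n$ horizontal and $n$ vertical qubits, joined as a complete bipartite graph. The $i$th horizontal qubit is also joined to the $i$th horizontal qubits of the left and right neighboring cells. Vertical qubits are joined upward and downward in the same way.

We reduce both percolation problems to *cell models*. In such a model, each edge of $\mathbb Z^2$ carries $n$ *links*, open independently with probability $\lambda_n/n$. A link ends in one *slot* in each of its two cells. Independently of everything else, each cell draws from a law $Q_n$ a partition of its $4n$ slots with one distinguished block, the *hub*. Slots in the same block are connected, and so are the two slots of an open link.

Under the *reference law* $Q^\vartheta$, each slot belongs to the hub independently with probability $\vartheta$, and all other slots are singletons. The hubs then perform independent bond percolation on $\mathbb Z^2$ with parameter

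$$
q_n(\vartheta)=1-(1-\lambda_n\vartheta^2/n)^n .
$$

## III. Analytical details

Throughout, $c$ and $C$ denote positive constants that may change from line to line.

### A. Pivotal families on the square lattice

In Secs. III A and III B, edges of $\mathbb Z^2$ are open independently with probability $1/2$. Let $\Lambda_r$ be the set of edges in $[-r,r]^2$. A *star* consists of the four edges at a vertex.

Let $H$ be a finite connected edge set. A *boundary condition* on $H$ is a partition of those vertices of $H$ that meet an edge outside $H$, with an unordered pair of blocks $L,R$ marked. Each block is wired, and planarity is not required.

Given a boundary condition on $H'\supset H$, sample the edges of $H'\setminus H$. We call $H$ *pivotal* if $L$ and $R$ both reach $H$ but not each other. A boundary condition is then induced on $H$.

A *pivotal family* is a translation-invariant collection $\mathfrak m=(\mathfrak m_H)$ of finite nonnegative measures on boundary conditions such that $\mathfrak m_{H'}$ induces $\mathfrak m_H$ whenever $H\subset H'$. Mass is discarded when $H$ is not pivotal. Write $M(r)$ for the total mass on $\Lambda_r$, which is nondecreasing in $r$, and $\|\mathfrak m\|$ for the total mass on a star.

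Explore the interfaces that start on the outer boundary of $\Lambda_{r'}\setminus\Lambda_r$, where $r'\ge2r$, until they leave this annulus. The unexplored domain containing $\Lambda_r$ is bounded by alternately open and dual-open arcs, called *petals*. There is one petal for each interface that crosses the annulus. The domain is *$\delta$-separated* if the petal endpoints are at least $\delta r$ apart.

We use the following standard consequences of Russo–Seymour–Welsh theory, valid uniformly at large scales. See Refs. [11,12], the Appendix of Ref. [13], and Sec. 3 of Ref. [14].

- **(F1)** The annulus $\Lambda_{2r}\setminus\Lambda_r$ contains an open circuit with probability at least $c$. The same holds for a dual circuit.
- **(F2)** There are six or more petals with probability at most $C(r/r')^{2+c}$. The probability that $\delta$-separation fails tends to zero with $\delta$.
- **(F3)** With probability at least $c$, an exploration of $\Lambda_{2m}\setminus\Lambda_m$ finds a *double four-petal domain*. This leaves unexplored an inner and an outer domain, each with four $c$-separated petals, and joins corresponding petals by open or dual-open paths.
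- **(F4)** Two $\delta$-separated four-petal boundaries at radii $2m$ and $8m$ are joined petal to petal with probability at least $c(\delta)$.
- **(F5)** Mark the open petals of a $c$-separated four-petal domain around $\Lambda_m$. Each star in $\Lambda_{m/2}$ is then pivotal with probability comparable to the alternating four-arm probability $\alpha_4(m)$. Each translate of a fixed $H$ there is pivotal with probability at most $C_H\alpha_4(m)$.

**Proposition 1.** *Up to a constant factor, there is exactly one nonzero pivotal family.*

*Proof.* We first bound the growth of $M$. Fix a boundary condition on $\Lambda_{2r'}$, and let $f$ indicate that $L$ and $R$ are connected. Let $f_1$ and $f_0$ be its means when $\Lambda_{r'}$ is fully open and fully closed.

A surrounding open or dual circuit makes the edges of $\Lambda_{r'}$ irrelevant. By (F1) and Harris' inequality, $P(f=1)\ge cf_1$ and $P(f=0)\ge c(1-f_0)$. Hence

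$$
P(\Lambda_{r'}\text{ pivotal})=f_1-f_0\le f_1(1-f_0)\le C\operatorname{Var}f .
$$

Cover $\Lambda_{2r'}$ by $O((r'/r)^2)$ translates of $\Lambda_r$. The Efron–Stein inequality bounds $\operatorname{Var}f$ by the sum of the pivotal probabilities of their parts inside $\Lambda_{2r'}$. Integrating against $\mathfrak m$, and repeating the argument with stars, gives

$$
M(r')\le C(r'/r)^2M(r),\qquad M(r')\le Cr'^2\|\mathfrak m\|.\tag{3}
$$

Now take $r=8m$ and explore from radius $Kr$ to radius $r$. By (3) and (F2), six or more petals have mass at most $CK^{-c}M(r)$. Fix $K$ so that this is at most $M(r)/4$. Then fix $\delta$ so that failure of separation also has mass at most $M(r)/4$.

With at most two petals, $\Lambda_r$ cannot be pivotal. Thus, with mass at least $M(r)/2$, we obtain a separated four-petal domain whose open petals are connected outside it to $L$ and $R$, but not to each other. This event does not involve the edges inside the domain.

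Inside it, apply (F3) and (F4). Let $P^{(m)}_H$ be the subprobability law induced on $H\subset\Lambda_m$ by the inner domain of (F3), conditional on its existence. This law does not depend on $\mathfrak m$, and

$$
\mathfrak m_H\ge cM(r)P^{(m)}_H .
$$

A pivotal star has four alternating arms, so $\|\mathfrak m\|\le C\alpha_4(m)M(r)$.

Average $P^{(m)}$ over translations in $\Lambda_{m/2}$, normalize the star mass to one, and take a subsequential limit $\mathfrak m^*$. By (F5), this limit is finite and translation invariant, so it is a pivotal family. The last two inequalities and (F5) give

$$
\mathfrak m\ge c\|\mathfrak m\|\mathfrak m^*
$$

with a universal $c>0$.

The difference of the two sides is again a pivotal family. Iterating gives $\mathfrak m\ge\|\mathfrak m\|\mathfrak m^*$. The remainder has zero star mass and therefore vanishes by (3). ∎

By uniqueness, the family has all lattice symmetries. It is supported on planar boundary conditions because $\mathfrak m^*$ is.

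It is also self-dual. Indeed, the dual configurations in the same four-petal domains yield a pivotal family on the dual lattice, and an edge is pivotal exactly when its dual is. From now on we normalize $\mathfrak m$ so that a single edge has mass one.

### B. Response constants

The *response* to a local perturbation is the first-order change in the probability that $L$ and $R$ are connected, integrated against $\mathfrak m$. Raising one edge probability has response one per unit increase.

Let $\partial_e$ denote the difference between edge $e$ open and closed. A covariance $\epsilon$ between $e$ and $e'$ changes an expectation $Eg$ by $\epsilon E\partial_e\partial_{e'}g$. We define:

- $\rho$, the response per unit covariance between two consecutive collinear edges;
- $\tau$, the response per unit probability of an extra bond between two vertices two steps apart along an axis.

Call the neighbors of the origin N, E, S, W. Its star has 28 planar boundary conditions, of the seven types in Table I. Let $y_i$ be the mass of each condition of type $i$. Let $V$ be the mass of the conditions in which a given wiring of the neighbors connects $L$ and $R$.

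**Table I.** Coefficients of $y_i$ in $V$. A slash separates the two marked blocks. Unlisted vertices are singletons, and S∼W denotes an unmarked block.

| Wiring | $y_1$: N/E | $y_2$: N/E, S∼W | $y_3$: N/S | $y_4$: NE/S | $y_5$: EW/S | $y_6$: NES/W | $y_7$: NE/SW |
|---|---|---|---|---|---|---|---|
| $V_{\rm adj}$: NE | 1 | 1 | 0 | 2 | 2 | 2 | 1 |
| $V_{\rm opp}$: EW | 0 | 0 | 1 | 4 | 0 | 2 | 2 |
| $V_3$: NES | 2 | 2 | 1 | 6 | 3 | 3 | 2 |
| $V_4$: NESW | 4 | 4 | 2 | 8 | 4 | 4 | 2 |
| $V_=$: NE and SW | 2 | 4 | 0 | 4 | 4 | 4 | 1 |
| $V_\times$: NS and EW | 0 | 4 | 2 | 8 | 0 | 4 | 2 |

Averaging over the edges of the star gives

$$
\begin{aligned}
8&=2V_3+V_4,\\
4\rho&=V_4+2V_{\rm opp}-4V_{\rm adj},\\
16\tau&=4V_{\rm opp}-4V_{\rm adj}+2V_3+2V_4+V_\times .
\end{aligned}\tag{4}
$$

**Lemma 2.** *A covariance between adjacent perpendicular edges has response $0$, and an extra diagonal bond has response $3/4$. Moreover, $2/5\le\rho\le3/4$ and $9/10\le\tau\le9/8$.*

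*Proof.* Consider the edges from the origin to N and E. Their three endpoints carry six boundary conditions: either one endpoint is unmarked, or two share a marked block.

The half-turn about $(1/4,1/4)$ maps these edges to their duals. By self-duality, the mass $\psi_v$ of "$v$ is unmarked" equals the mass of "the other two endpoints share a block."

Wiring any two endpoints therefore connects $L$ and $R$ with the same mass $\psi=\sum_v\psi_v$. Wiring all three does so with mass $2\psi$. The edge normalization gives $\psi=1$. The covariance has response $2\psi-\psi-\psi=0$, and the diagonal has response $3\psi/4$.

In terms of the star, these identities read

$$
V_{\rm opp}+V_3=2V_{\rm adj}+V_==\tfrac12(2V_3+V_4).
$$

By Table I they are equivalent to

$$
y_7=2(y_1+y_2+y_5),\qquad 2y_3+2y_4=2y_2+3y_5+3y_6.\tag{5}
$$

Eliminating $y_7$ from (4) gives

$$
\rho=\frac{8(y_1+y_2+y_3+2y_4)}{Y},\qquad
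\tau=\frac{18y_1+20y_2+6y_3+22y_4+17y_5+9y_6}{Y},\tag{6}
$$

where $Y=20y_1+20y_2+4y_3+20y_4+22y_5+10y_6$.

The nonnegative solutions of (5) form a cone with seven extreme rays. Among $y_1,\dots,y_6$, their supports are $\{1\}$, $\{3,2\}$, $\{3,5\}$, $\{3,6\}$, $\{4,2\}$, $\{4,5\}$ and $\{4,6\}$. The respective values of $(\rho,\tau)$ are

$$
(\tfrac25,\tfrac9{10}),\ (\tfrac23,\tfrac{13}{12}),\ (\tfrac37,\tfrac{13}{14}),\ (\tfrac34,\tfrac98),\ (\tfrac35,\tfrac{21}{20}),\ (\tfrac6{13},\tfrac{25}{26}),\ (\tfrac35,\tfrac{21}{20}).
$$

The true pair is a convex combination of these. ∎

The value $3/4$ agrees with the critical surface $p_1+p_2+p_3-p_1p_2p_3=1$ of the triangular lattice [15].

### C. Linear response of cell models

Consider cell models with $\lambda_n\to\lambda>0$. In this subsection $\lambda$ is arbitrary. Let $\vartheta_n\to\vartheta\in(0,1)$, $u=1-\vartheta$, $\epsilon_n\to0$ and $\delta_n=o(\epsilon_n)$.

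A pair of slots has type $j=0,1,2$ if its slots lie on the same side, on opposite sides, or on perpendicular sides of the cell. Assume that there are constants $c_j,b_j$ such that the following hold for every set $A$ of $k$ slots, with uniform errors $O(C^k\delta_n)$.

- **(H1)** The set $A$ avoids the hub with probability $(1-\vartheta_n)^k+\epsilon_nu^{k-2}\sum_{\text{pairs in }A}c_j$.
- **(H2)** The probability that $A$ avoids the hub and a given pair in $A$ shares a block is $\epsilon_nu^{k-2}b_j$.
- **(H3)** The probability that two different pairs in $A$ each share a non-hub block is zero.

**Proposition 3.** *Suppose also that $(2q_n(\vartheta_n)-1)/\epsilon_n\to D$, and set*

$$
\Phi=D+\lambda^2\vartheta^2\left(-c_0+\tfrac12\rho c_1+2\tau b_1+3b_2\right).\tag{7}
$$

*For all large $n$, the model percolates if $\Phi>0$ and does not percolate if $\Phi<0$.*

*Proof.* Choose $\vartheta'=\vartheta_n+O(\epsilon_n)$ with $q_n(\vartheta')=1/2+\epsilon_n\Phi/4$, and put $Q'=Q^{\vartheta'}$. We first treat $\Phi>0$, where the $Q'$ model percolates [2].

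*Step 1: one cell.* Replace $Q'$ by $Q_n$ in a cell whose four neighbors have law $Q'$. Call a slot *live* if its link is open and ends in the neighboring hub. The numbers of live slots on the four sides are independent and asymptotically Poisson, with mean $\sigma=\lambda\vartheta$. Also $e^{-\sigma\vartheta}=1/2$.

Changing $\vartheta'$ to $\vartheta_n$ in this cell shifts each of its four edge probabilities by $\epsilon_n(D/4-\Phi/8)$, to first order. This contributes $\epsilon_n(D-\Phi/2)$ to the response.

For a set $T$ of sides, the pair terms in (H1) change the probability that all their hub-to-hub edges are closed by

$$
\epsilon_n\sigma^2\,2^{-|T|}\Big(\tfrac12|T|c_0+\sum_{\text{pairs of sides in }T}c_j\Big)+o(\epsilon_n).
$$

This amounts to a shift $-\epsilon_n\sigma^2c_0/4$ of each edge probability and a covariance $\epsilon_n\sigma^2c_j/4$ for each pair of edges.

By (H2) and (H3), each pair of neighboring hubs also acquires an extra bond with probability $\epsilon_n\sigma^2b_j+o(\epsilon_n)$. Conditional on that bond, the four edges are asymptotically independent and fair, by Poisson size biasing.

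There are two opposite and four perpendicular pairs of sides. By Lemma 2, the total response is $\epsilon_n\Phi/2+o(\epsilon_n)$. Thus, under a boundary condition $\xi$ on the star, the connection probability changes by $\epsilon_n\phi(\xi)+o(\epsilon_n)$, where $\phi$ is fixed and

$$
\int\phi\,d\mathfrak m=\Phi/2.\tag{8}
$$

*Step 2: local estimates.* Let each cell $x$ independently have law $Q_n$ with probability $s_x$, and $Q'$ otherwise. Let $F$ indicate that the hub at the origin is connected to infinity. Let $\Delta_x$ be the change in $EF$ when cell $x$ is switched from $Q'$ to $Q_n$.

For a box $B$ of cells not containing the origin, let ${\rm Piv}(B)$ be the following event. With the cells of $B$ removed, the origin's hub is not connected to infinity, one open link entering $B$ is connected to that hub, and another is connected to infinity.

This event is independent of the cells and links inside $B$. On its complement, $F$ does not depend on them. With $G_x=P({\rm Piv}(\{x\}))$, we therefore have $|\Delta_x|\le G_x$.

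By (H1)–(H3) and inclusion–exclusion, $Q_n$ and $Q'$ differ on $k$ slots by $O(C^k\epsilon_n)$ in total variation. For fixed $B$, the number of open links inside $B$ has bounded exponential moments. Hence replacing its interior cells by $Q'$ changes the probability of any connectivity event contained in ${\rm Piv}(B)$ by

$$
O(\epsilon_n)\,P({\rm Piv}(B)).\tag{9}
$$

If $x$ is interior, replacing the other interior cells changes $\Delta_x$ by only $O(\epsilon_n^2)P({\rm Piv}(B))$. The additional factor $\epsilon_n$ comes from the difference $Q_n-Q'$ at $x$.

We also claim that, uniformly in large $n$,

$$
P({\rm Piv}(B))\le C_B\sum_{z\in B}G_z.\tag{10}
$$

Condition on everything outside $B$ except the links entering it, and suppose that the origin's hub is not connected to infinity there. Let $\ell$ of these links lead to that hub and $\ell'$ to infinity. The conditional probability of ${\rm Piv}(B)$ is at most $\ell\ell'(\lambda_n/n)^2$.

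For each of the $\ell\ell'$ pairs, the probability that these are the only open links entering $B$ is at least $c_B(\lambda_n/n)^2$. Their inner slots are connected inside $B$ with probability at least $c_B$, by comparison with $Q'$. In that case the cell receiving the second link is pivotal. These $\ell\ell'$ events are disjoint, which proves (10).

*Step 3: interpolation.* With $|x|$ the maximum norm, take

$$
s_x(t)=\frac{te^{-|x|/n}}{1+te^{-|x|/n}},\qquad w_x=\dot s_x,\qquad \Theta(t)=EF .
$$

The rates $w_x$ are summable, so $\dot\Theta=\sum_xw_x\Delta_x$. They also satisfy $|\ln(w_x/w_z)|\le|x-z|/n$.

Let $\Gamma$ be the probability that some open link leaving the box $|x|\le2n$ is connected to infinity outside that box. It bounds $|\Delta_x|$ and $G_x$ inside the box. By (H1), any two given slots of a cell lie in its hub with probability at least $c$. Joining such a link to the origin along a path of hubs gives $\Gamma\le C_n\Theta$. Put

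$$
Z=\sum_{|x|>n}w_xG_x,\qquad Z_0=\Gamma\sum_{|x|\le2n}w_x .
$$

We claim that, for large $n$ and all $t$,

$$
Z>nZ_0\quad\Longrightarrow\quad\sum_{|x|>n}w_x\Delta_x\ge0.\tag{11}
$$

Suppose there are counterexamples with $n\to\infty$. For a fixed edge set $H$, remove the links on $H+x$ and partition its boundary hubs by connectivity. Mark the block connected to the origin's hub and the set of all hubs connected to infinity. Keep the outcome only if these are nonempty and disjoint. Call its subprobability law $P_{H,x}$, and define

$$
\mathfrak m^n_H=Z^{-1}\sum_{|x|>n}w_xP_{H,x}.
$$

For each fixed box $B$, (10) gives

$$
\sum_{|x|>n}w_xP({\rm Piv}(B+x))\le C_B(Z+Z_0)\le2C_BZ.\tag{12}
$$

The measures $\mathfrak m^n_H$ are therefore bounded, and we may take a subsequential limit for all $H$. This limit has three properties.

- It is translation invariant, because the weights vary slowly and $Z_0/Z\to0$.
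- It is consistent under restriction. By (9) and (12), all cells touching a fixed $H'$ may be replaced by reference cells. Their hub-to-hub edges on $H'$ are then independent, asymptotically fair, and independent of the boundary condition on $H'$.
- Its star mass is at least one. When the neighbors of $x$ are reference cells, ${\rm Piv}(\{x\})$ implies that the star at $x$ receives a boundary condition.

By Proposition 1, the limit is $a\mathfrak m$ for some $a>0$. Steps 1 and 2, together with (8) and (12), give

$$
\frac1{\epsilon_nZ}\sum_{|x|>n}w_x\Delta_x\longrightarrow\frac{a\Phi}2>0 .
$$

This contradiction proves (11).

Whether or not $Z>nZ_0$, we now have

$$
\dot\Theta\ge-(n+1)Z_0\ge-C_n\Theta\sum_{|x|\le2n}w_x .
$$

Since $\int_0^\infty w_x\,dt=1$, it follows that $\Theta(t)\ge c_n\Theta(0)>0$ for all $t$. As $t\to\infty$, the law in each finite box converges to that of the $Q_n$ model. In that model, the origin's hub thus reaches every distance with probability at least $c_n\Theta(0)$, and the model percolates.

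If $\Phi<0$, interchange $Q_n$ and $Q'$. The response is again positive, so the same argument applies. The $Q'$ model does not percolate, which forces $\Theta=0$ in the $Q_n$ model. Then $\Gamma=0$, and translation invariance excludes an infinite cluster. ∎

## IV. Results

### A. Bond percolation on chimera graphs

Take $p=\lambda_n/n$ with $\lambda_n=\lambda+\ell/n$, where $\ell$ is fixed and $\lambda$ is the constant of Sec. I.

Each cell is a bipartite random graph $G(n,n,p)$. Its components partition its slots, and we take the largest component as the hub, breaking ties at random.

Relabel the couplers on each lattice edge by an independent uniform permutation. A cell sees only the relative permutations of its opposite sides. These are independent and uniform, since each row and column is a path. The result is exactly a cell model. We verify (H1)–(H3) with $\epsilon_n=1/n$ and $\delta_n=n^{-3/2}$.

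#### 1. Analysis of a single cell

Until Eq. (15), evaluate $\theta$, $u=1-\theta=e^{-\lambda\theta}$, $\mu=\lambda u$ and $h$ at $\lambda_n$, and abbreviate $\lambda_n$ to $\lambda$.

Put $n'=\lfloor un\rfloor=un\,e^{\eta/n}$, so that $\eta=O(1)$. We compare the cell with the subcritical graph $G(n',n',p)$, using the usual duality for random graphs.

Standard exploration estimates ([16], Chap. 5, applied with two vertex types) give the following facts.

- Except with probability $O(n^{-10})$, the cell has exactly one component larger than $\ln^2n$, and the subcritical graph has none.
- The subcritical components of at most $\ln n$ given vertices can be coupled to independent Poisson($\mu$) branching trees with error $n^{-1+o(1)}$.

We may assume $k\le\ln n$, since otherwise the allowed error $C^k\delta_n$ exceeds one. Fix $k$ distinct qubits, of which $k_1$ are horizontal and $k_2$ vertical.

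Suppose the union of their components has $a_1$ horizontal and $a_2$ vertical qubits, with $a=a_1+a_2\le\ln^3n$. The probabilities of any specified shape of this union in the two graphs have the ratio

$$
\mathcal R=(1-p)^{(n-n')a}\prod_{i=1}^2\frac{(n-k_i)_{a_i-k_i}}{(n'-k_i)_{a_i-k_i}},
$$

where the subscripts denote falling factorials. Expanding gives

$$
\mathcal R=u^k\Big\{1+\frac1n\Big[k\eta-a\Big((1-\mu)\eta+\frac{\theta\lambda^2}2\Big)+\frac\theta uT\Big]+O(n^{-2+o(1)})\Big\},\tag{13}
$$

with $T=\sum_i\big[\binom{a_i}2-\binom{k_i}2\big]$.

For one tree with a horizontal root, the branching recursion yields

$$
Ea_1=\frac1{1-\mu^2},\quad Ea_2=\frac{\mu}{1-\mu^2},\quad Ea^2=\frac1{(1-\mu)^3},\quad E(a_1-a_2)^2=\frac1{(1-\mu)(1+\mu)^2}.
$$

For $k$ independent trees, therefore,

$$
Ea=\frac{k}{1-\mu},\qquad ET=\frac{kh}{2(1-\mu)}+\sum_{\rm pairs}h',
$$

where $h'=h$ for parallel qubits and $h'=2\mu/(1-\mu^2)^2$ for perpendicular ones.

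Averaging (13) over the subcritical graph gives the probability that all $k$ qubits avoid the hub. The rounding term $\eta$ cancels. We obtain the form (H1), with pair coefficients $u\theta h'$ and

$$
\vartheta_n=\theta-\frac{\theta}{2n}\,\frac{h-\lambda\mu}{1-\mu}.\tag{14}
$$

In the subcritical graph, two given qubits are connected with probability $g/n'+O(n^{-2+o(1)})$. Here $g=\mu^2/(1-\mu^2)$ for parallel qubits and $g=\mu/(1-\mu^2)$ for perpendicular ones. By (13), this gives (H2) with coefficient $ug$. By exchangeability and the bound on component sizes, two different pairs are both connected with probability $O(n^{-2+o(1)})$. This gives (H3).

Finally, two slots on opposite sides belong to the same qubit with probability $1/n$. Such a coincidence adds $u\theta$ to $c_1$ and $u$ to $b_1$. Multiple coincidences have probability $O(k^4/n^2)$. The coefficients needed in (7) are thus

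$$
c_0=u\theta h,\qquad c_1=u\theta(1+h),\qquad b_1=\frac{u}{1-\mu^2},\qquad b_2=\frac{u\mu}{1-\mu^2}.\tag{15}
$$

Replacing $\lambda_n$ by its limit in these coefficients stays within the allowed error.

#### 2. Analysis of the threshold

We have $\lambda\theta^2=\ln2$ and $d\theta/d\lambda=u\theta/(1-\mu)$. Also

$$
-\ln[1-q_n(\vartheta_n)]=\lambda_n\vartheta_n^2+\frac{\lambda^2\theta^4}{2n}+O(n^{-2}).
$$

With (14), this gives

$$
D=\theta^2\frac{1+\mu}{1-\mu}\,\ell-\lambda\theta^2\frac{h-\lambda\mu}{1-\mu}+\frac{\lambda^2\theta^4}{2}.
$$

Substituting this and (15) into (7) yields

$$
\Phi=\theta^2\frac{1+\mu}{1-\mu}\,(\ell-\lambda_1),
$$

with $\lambda_1$ as in (2). By Proposition 3, for large $n$ the lattice percolates if $\ell>\lambda_1$ and does not if $\ell<\lambda_1$. This proves the first formula in (1).

### B. Site percolation on chimera graphs

Take $\epsilon_n=n^{-1/2}$ and $p=\sqrt{\ln2}\,\epsilon_n+\ell\epsilon_n^2$. Call an edge of $\mathbb Z^2$ open if one of its couplers has both qubits open.

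Condition on the numbers of open horizontal and vertical qubits in all cells. The open sets are then independent and uniform. Exposing them successively along each row and column shows that the edges are independent. An edge whose two relevant counts are $\kappa,\kappa'$ is closed with probability $\binom{n-\kappa}{\kappa'}/\binom n{\kappa'}$.

Call a cell *typical* if both its counts lie within $n^{1/3}$ of $np$. A cell is atypical with probability $\zeta\le Ce^{-cn^{1/6}}$. The open qubits of a typical cell are connected. Between typical cells,

$$
-\ln P(\text{edge closed})=\frac{\kappa\kappa'}n(1+p)+O(n^{-2/3}).\tag{16}
$$

Opening all edges at atypical cells gives an upper comparison for percolation. Closing them gives a lower one. In both comparisons we may give the atypical cells fresh counts conditioned to be typical. The resulting counts are independent of the set of atypical cells.

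The edges touching that set are dominated by an independent edge set of density $2\zeta^{1/4}$. To see this, let each cell mark each of its four edges independently with probability $\zeta^{1/4}$. Opening or closing such a set is absorbed by the error in (16).

Site percolation is consequently bracketed by two cell models with

$$
\lambda_n=4np^2(1+p\pm n^{-3/5}).
$$

In these models, each cell draws two independent binomial counts conditioned to be typical, one for each direction. A slot then joins the hub independently with probability $X=\kappa/(2np)$, where $\kappa$ is the count for its direction. All other slots are singletons. Indeed, an edge of such a model is closed with probability $(1-\lambda_nXX'/n)^n$, and the two choices of sign enclose (16).

Up to superpolynomially small errors, $EX=1/2$. Moreover,

$$
\operatorname{Var}X=\frac{\epsilon_n}{4\sqrt{\ln2}}+O(n^{-1}),\qquad E|X-\tfrac12|^3=O(n^{-3/4}).
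$$

Taylor expansion of $E(1-X)^k$ verifies (H1)–(H3) with $\delta_n=n^{-3/4}$, $\vartheta_n=1/2$ and

$$
c_0=c_1=\frac1{4\sqrt{\ln2}},\qquad c_2=b_0=b_1=b_2=0.
$$

For both signs, $\lambda_n\to4\ln2$ and $D=2\ell\sqrt{\ln2}+(\ln2)^{3/2}$. Equation (7) becomes

$$
\Phi=2\sqrt{\ln2}\left(\ell+\frac{\rho\ln2}4\right).
$$

Proposition 3 gives the second formula in (1). Together with Sec. IV A and Lemma 2, this proves the Theorem. ∎

### C. Conjectured values of the response constants

This subsection is not a proof, and nothing above depends on it.

The star-triangle relation suggests that $\mathfrak m$ solves a quantum Knizhnik–Zamolodchikov equation. An integral ansatz of the type used in Refs. [17,18] leads to the following candidate. With $v=\cosh2t$, put

$$
A_j=\int_{\mathbb R}\frac{v^j\,dt}{v^2(v+\sqrt3/2)^2},\qquad
B_j=\int_{\mathbb R}\frac{v^j\,dt}{(v+1)(v+\frac12)^2(v-\frac12)} .
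$$

The candidate masses $(y_1,\dots,y_7)$ are proportional to

$$
\big(A_0^2+A_1^2,\ B_1^2-B_0^2,\ A_0^2+2A_1^2,\ A_0B_0+\sqrt3A_1B_1,\ A_1^2-A_0^2,\ B_0^2+B_1^2,\ B_0^2+2B_1^2\big).
$$

Set $\omega=3\sqrt3/\pi-1$. Partial fractions show that

$$
(A_0,A_1,B_0,B_1)\propto\left(\tfrac{20}3\omega-4,\ \tfrac{6-8\omega}{\sqrt3},\ 4-\tfrac{16}3\omega,\ 4\omega-2\right).
$$

The candidate masses are positive and satisfy both relations (5) exactly. Equation (6) then leads us to conjecture

$$
\rho=\tfrac43\omega^2\approx0.5703,\qquad \tau=2\omega-\tfrac23\omega^2\approx1.0228,
$$

which would give $\lambda_1\approx-0.451$. By Proposition 1, a proof would follow if the candidate were extended to a nonnegative pivotal family. We have not established this.

## V. Summary

We have obtained two-term expansions of both percolation thresholds of the chimera lattice. The exponents estimated in Ref. [5] are exactly $1$ for bonds and $1/2$ for sites, with amplitudes $\lambda\approx1.6222$ and $\sqrt{\ln2}$. Both second coefficients are strictly negative. They are determined by the square-lattice constants $\rho$ and $\tau$, for which we have proved bounds and conjectured closed forms.

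For bonds, the form $a(n-\Delta n)^{-1}$ is correct through second order, with $a=\lambda$ and $\Delta n=\lambda_1/\lambda$. For sites, a shift of $n$ produces a correction of order $n^{-3/2}$. Since $\rho\ge2/5$, the true correction is of order $n^{-1}$, and no fixed shift can reproduce it.

The results are asymptotic and do not bound the thresholds at a specified $n$. At $n=8$, the two-term site formula lies between $0.278$ and $0.286$ over the proved range of $\rho$, compared with the Monte Carlo value $0.28103(11)$ [5]. The bond formula lies between about $0.194$ and $0.198$, compared with $0.17496(10)$, so higher orders still matter there. For large cells, the fractions of couplers and qubits that must work to retain long-range connectivity are given by Eq. (1).
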